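\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Provable Secrecy in Coupled Map Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Networks of maps with weak random couplings are studied as generators of secret
strings. For any even local map, it is proved that the symbols produced by a
large, suitably truncated network cannot be told from independent random symbols,
unless the lattice problem known as learning with errors is easy. This holds even
if the opponent knows the couplings and chooses how the network is perturbed, and
it yields text dependent ciphers that resist chosen plaintext and chosen
ciphertext attacks. For $N$ maps, couplings of size $N^{-1/2+\kappa}$ suffice for
any $\kappa>0$, and the exponent $1/2$ is optimal for this generator.
\end{abstract}
\maketitle

Chaotic orbits produce irregular strings of symbols, and many ciphers rely on the
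hope that such strings are also unpredictable. In Baptista's method, the
ciphertext lists the times that an orbit takes to reach the successive symbols of
a message \cite{bap}. Garc\'{\i}a \emph{et al.} replaced the single map by a
coupled map network (CMN) and made the orbit depend on the text \cite{garcia}.
They assumed that every symbol is eventually reached, and argued for security
from the number of keys and from the sensitivity to the couplings. However,
Baptista's cipher and several of its variants have been broken
\cite{jk,alv03,li04,rhouma}, and a general attack on generators based on one
unimodal map has been described \cite{everett}. For coupled maps, Lyapunov spectra
and bounds on the bias of single bits are available \cite{wang}, but these do not
imply secrecy. A recent security proof for a chaotic cipher takes the
pseudorandomness of the map as its hypothesis \cite{hevc}. What the field lacks,
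as stressed in Ref.~\cite{everett}, are reductions to well studied hard problems.
We know of no such reduction for a coupled map cipher.

In this article we give one. We keep the equation, the logarithmic map, the
range of random couplings and the waiting time ciphertext of Ref.~\cite{garcia}.
We change the truncation and the perturbation, read only half of a large network,
and add a label and a check string to each message. Any efficient attack on the
resulting cipher then solves the learning with errors (LWE) problem \cite{regev}.
We also determine the exponent with which the couplings may decrease with the
size of the network.

Pseudorandom functions and ciphers designed algebraically from lattice problems
are well known \cite{bpr,acps,boor}, and a given cryptographic circuit can be
wired into a network \cite{chvatal}. Here the network is not engineered, since
its couplings are independent and small. The closest results concern noisy inner
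products of a secret vector with Gaussian vectors, taken modulo one
\cite{clwe,gvv}. They do not apply directly to a CMN, because the local map adds
to each inner product a nonlinear function of the secret itself. The new step is
to place the secret in the signs that an even map erases. We combine it with
known tools, which are credited where they are used.

Consider $N$ elements, with $N\geq16$ a multiple of $8$. The first $N/2$ elements
are called visible. The others form two hidden groups $H_1$ and $H_2$, of $N/4$
elements each. Divide $[-1/2,1/2)$ into an even number $D$ of equal cells, let $U$
be the set of their midpoints, and let $T(x)$ be the midpoint of the cell that
contains $x$ modulo one. For $D=10^d$, this truncation retains $d$ decimal places
and drops the integer part, whereas Ref.~\cite{garcia} retains the leading digits.
The state ${\bf u}_t\in U^N$ evolves according to
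\begin{equation}
\label{cmn}
{\bf x}_{t+1}={\bf f}({\bf u}_t)+{\bf E}\,{\bf K}^{a_t}{\bf u}_t ,\qquad
{\bf u}_{t+1}=T({\bf x}_{t+1})\equiv F_{a_t}({\bf u}_t).
\end{equation}
Here ${\bf f}$ and $T$ act on each component, and the local map is any even
function, $f(-u)=f(u)$. Examples are $f(u)=b+\ln|u|$, for any $b$, and the
quadratic and tent maps. The matrix ${\bf K}$ reverses the signs of the elements
of $H_2$. Thus $a_t=0$ gives an autonomous step and $a_t=1$ gives a perturbed
step. The couplings $\epsilon_{ij}$ in ${\bf E}$ are drawn once, independently and
uniformly from $[-\epsilon,\epsilon]$, with $0<\epsilon\leq0.1$. They may be
public. The secret key is the initial state ${\bf u}_0$, drawn uniformly from
$U^N$. To include finite precision, we allow $F_0$ and $F_1$ to be computed by any
efficient deterministic routine, shared by the users, that obtains each
$x_{t+1}^i$ from ${\bf u}_t$ with an error of at most $\eta$.

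A binary word $w=a_0a_1\cdots a_{t-1}$ specifies a history of perturbations, and
therefore a state ${\bf u}_t$. We denote by $z({\bf u})$ the $N/2$ signs of the
visible components of ${\bf u}$, written as bits, and by $z_w$ the value of $z$ at
the state reached through $w$. The first seven bits of $z_w$ give an ASCII symbol.
The next $\lambda\leq N/2-7$ bits are called the tag of $w$.

To encrypt a plaintext $\rho=(p_1,\ldots,p_m)$, the sender picks a binary label
$\nu$ of fixed length that has not been used with the key before, such as a
message counter. Starting from $w_0=\nu$, the sender forms
\begin{equation}
\label{wait}
w_l=w_{l-1}\cdot1\cdot\underbrace{0\cdots0}_{c_l-1},\qquad l=1,\ldots,m,
\end{equation}
where $c_l\geq1$ is the least number for which the symbol at $w_l$ is $p_l$. The
ciphertext consists of $\nu$, of ${\bf c}=(c_1,\ldots,c_m)$, and of the tag of
$w_m$. For example, ${\bf c}=(3,1,4)$ corresponds to
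$w_3=\nu\cdot100\cdot1\cdot1000$. The receiver rebuilds $w_m$, runs the network,
and accepts the symbols found at $w_1,\ldots,w_m$ only if the tag is right.
The waiting can be avoided by using ciphertext feedback. In this second method
the $p_l$ are bits, and Eq.~(\ref{wait}) is replaced by
\begin{equation}
\label{fast}
c_l=p_l\oplus(\mbox{first bit of }z_{w_{l-1}}),\qquad w_l=w_{l-1}\cdot c_l .
\end{equation}
Apart from the label and the tag, an ASCII symbol then takes seven iterations and
seven bits of ciphertext. A given key is used with only one of the two methods.

Both methods rest on one property of the network. Consider an observer, that is,
an algorithm which knows $f$ and ${\bf E}$, asks for $z_w$ at words of its choice,
and finally outputs $0$ or $1$. Each request may depend on the previous answers.
Let $Q$ bound the number of distinct prefixes of the requested words, counting the
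empty word and the words themselves. We compare the network with a table in which
all the $z_w$ are uniform and independent of each other and of ${\bf E}$. The
advantage $\delta$ of the observer is the absolute difference between its
probabilities of giving the output $1$ in the two cases. Probabilities include
the choice of ${\bf E}$ and ${\bf u}_0$.

The LWE problem with dimension $n$, modulus $q$ and $N$ samples is to distinguish
\begin{equation}
\label{lwe}
({\bf B},\,{\bf B}{\bf t}+{\bf e}\bmod q)\qquad\mbox{from}\qquad({\bf B},\,{\bf y}).
\end{equation}
Here ${\bf B}\in\mathbb{Z}_q^{N\times n}$, ${\bf t}\in\mathbb{Z}_q^n$ and
${\bf y}\in\mathbb{Z}_q^N$ are uniform. The errors $e^i$ are independent centered
Gaussians of variance $n$, rounded to integers, so that
$\langle|e^i|\rangle\leq2\sqrt n$. The standard assumption, which we adopt, is
that for $N$ and prime $q$ bounded by any polynomial in $n$, every circuit of
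polynomial size has negligible advantage. Negligible means smaller than any
inverse power of $n$, for large $n$. Regev proved that, for such $q>3\sqrt n$, an
efficient distinguisher gives an efficient quantum algorithm that approximates the
length of the shortest vector of every $n$-dimensional lattice, within a factor
$q\sqrt n$ up to logarithms \cite{regev}.

Our main result is the following. \emph{Let $n\geq1$ be an integer and $q$ an odd
prime such that}
\begin{equation}
\label{cond}
\epsilon^2N\geq26\,n\,(\log_2q)^2 .
\end{equation}
\emph{Then any observer with advantage $\delta$ yields an algorithm for problem
(\ref{lwe}) whose advantage $\delta_{\rm LWE}$ satisfies}
\begin{equation}
\label{main}
\delta\leq Q\left(2N\delta_{\rm LWE}+\frac{DN^3}{\sqrt q}+4DN\eta\right).
\end{equation}
\emph{Its running time is that of the observer plus a polynomial in $N$, $Q$ and
$q$.} Operations on real numbers and evaluations of $f$ are counted as elementary.
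The algorithm uses them only to find the cell in which a number falls.

Note that $n$ and $q$ are not parameters of the network, so they can be chosen
after the observer is given. Suppose that $\epsilon\geq N^{-1/2+\kappa}$ for a
fixed $\kappa>0$, that $D$ is polynomially bounded, and that $\eta$ is negligible.
About $(\log N)^2$ digits of working precision ensure the last condition. Suppose
also that a polynomial time observer has $\delta\geq N^{-c}$ for infinitely many
$N$. Take $n=\lfloor N^\kappa\rfloor$ and a prime $q$ between $(4QDN^{3+c})^2$ and
twice that number. For large $N$, condition (\ref{cond}) holds and
Eq.~(\ref{main}) gives $\delta_{\rm LWE}\geq\delta/(4NQ)$, contrary to the
assumption. Therefore, \emph{every polynomial time observer has negligible
advantage}.

We prove Eq.~(\ref{main}) in four steps. The distance between two distributions
will always be the total variation distance. The cost of modifying an experiment
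is the change in the probability of the output $1$. It is at most the distance
between the two experiments.

The first step shows that many weak couplings add up to a uniform variable modulo
one. Let $Y=\sum_jY_j$, with $Y_j$ independent and uniform on $[-\ell_j,\ell_j]$.
Assume that $\gamma_j=(2\pi\ell_j)^2/3\leq1$, and put $P=\prod_j(1+\gamma_j)$. Then
the distance $\Delta(Y)$ between $Y\bmod1$ and the uniform distribution satisfies
\begin{equation}
\label{tv}
\Delta(Y)\leq3P^{-1/2}.
\end{equation}
Indeed, if $\sum_j\gamma_j/(1+\gamma_j)<1$, then $P<e^2$ and there is nothing to
prove. Otherwise, the inequality $(\sin\theta/\theta)^2\leq(1+\theta^2/3)^{-1}$
gives, for every integer $m\neq0$,
\begin{equation}
|\langle e^{2\pi imY}\rangle|^2\leq\prod_j\frac1{1+m^2\gamma_j}
=\frac1P\prod_j\left[1+\frac{(m^2-1)\gamma_j}{1+\gamma_j}\right]^{-1}
\leq\frac1{m^2P}.
\end{equation}
The Cauchy--Schwarz inequality and Parseval's identity now yield
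$\Delta(Y)\leq\frac12[\pi^2/(3P)]^{1/2}$, which implies Eq.~(\ref{tv}).

We apply this bound, at fixed ${\bf u}$, to a sum $Y$ of $L$ terms
$\epsilon_{ij}u^j$ from one row, and also to $2Y$. In both cases
$\gamma_j\leq0.133$, so that $(1+\gamma_j)^{-1/2}\leq1-0.45\gamma_j$. For $u$
uniform in $U$ we have $\langle u^2\rangle=(1-D^{-2})/12$. Hence
$\mu\equiv4\pi^2\epsilon^2\langle u^2\rangle/3$ lies between $0.82\epsilon^2$ and
$1.1\epsilon^2$. Averaging Eq.~(\ref{tv}) over a uniform ${\bf u}$, we obtain
\begin{equation}
\label{mix}
\langle\Delta(Y)\rangle\leq3e^{-0.45\mu L}\leq3e^{-\epsilon^2L/3},\qquad
\langle\Delta(2Y)\rangle\leq3e^{-1.8\mu L}.
\end{equation}
For the rest of the proof we fix
\begin{equation}
L=\lceil3\epsilon^{-2}\ln q\rceil,\qquad k=\lceil(n+1)\log_2q\rceil,\qquad
h=\lceil\sqrt q\,\rceil .
\end{equation}
Then $\langle\Delta(Y)\rangle\leq3/q$. Since $k\leq3n\log_2q$ and
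$L\leq2.1\epsilon^{-2}\log_2q$, condition (\ref{cond}) implies $kL\leq N/4$. It
also implies $N>6000$.

The second step shows that a secret made of signs is as good as the secret in
Eq.~(\ref{lwe}). This is an argument of Goldwasser \emph{et al.} \cite{gkpv}, which
we repeat to obtain explicit bounds. Let ${\bf A}\in\mathbb{Z}_q^{N\times k}$,
${\bf s}\in\{\pm1\}^k$ and $\boldsymbol\xi\in\{-h,\ldots,h\}^N$ be uniform. We claim
that replacing $({\bf A},{\bf A}{\bf s}+\boldsymbol\xi\bmod q)$ by a uniform pair
costs at most
\begin{equation}
\label{signs}
(2k+1)\,\delta_{\rm LWE}+N^{5/2}/\sqrt q .
\end{equation}
Each use of Eq.~(\ref{lwe}) below defines an algorithm for LWE, which runs the rest
of the experiment by itself. We take $\delta_{\rm LWE}$ to be the largest of their
advantages.

First replace ${\bf A}$, one column at a time, by ${\bf B}{\bf C}+{\bf Z}$. Here
${\bf C}\in\mathbb{Z}_q^{n\times k}$ is uniform and ${\bf Z}$ is a matrix of
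errors. This costs $k\delta_{\rm LWE}$, and the second member of the pair becomes
${\bf B}{\bf C}{\bf s}+{\bf Z}{\bf s}+\boldsymbol\xi$. Next replace ${\bf Z}{\bf s}$
by a new error vector ${\bf e}$. Shifting $\boldsymbol\xi$ by an integer vector
${\bf d}$ moves its distribution by at most $\sum_i|d^i|/(2h+1)$, so the cost is at
most $2\sqrt n\,N(k+1)/(2h+1)$. Now ${\bf s}$ appears only in ${\bf C}{\bf s}$. Two
distinct sign vectors have the same image under ${\bf C}$ with probability
$q^{-n}$. By the leftover hash lemma \cite{hill}, $({\bf C},{\bf C}{\bf s})$ is
therefore within $\frac12(q^n/2^k)^{1/2}\leq1/(2\sqrt q)$ of a uniform pair
$({\bf C},{\bf t})$. After this replacement, ${\bf B}{\bf t}+{\bf e}$ can be made
uniform at cost $\delta_{\rm LWE}$. Finally, ${\bf A}$ is made uniform again at cost
$k\delta_{\rm LWE}$. Since $n\leq k\leq N/4$, the total is bounded by
Eq.~(\ref{signs}).

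The third step is the central one. We show that, for ${\bf u}$ uniform in $U^N$,
the replacement
\begin{equation}
\label{step}
\bigl({\bf E},\,z({\bf u}),\,F_0({\bf u}),\,F_1({\bf u})\bigr)\;\longrightarrow\;
\bigl({\bf E},\,z,\,{\bf u}',\,{\bf u}''\bigr)
\end{equation}
costs at most the expression in parentheses in Eq.~(\ref{main}). On the right, $z$,
${\bf u}'$ and ${\bf u}''$ are uniform, and all four entries are independent.

Choose $k$ disjoint blocks of $L$ elements in each hidden group $H_r$, $r=1,2$.
Generate ${\bf u}$ from a uniform ${\bf v}\in U^N$ and two uniform vectors
${\bf s}_r\in\{\pm1\}^k$, by multiplying the $l$-th block of $H_r$ by $s_r^l$. The
resulting ${\bf u}$ is uniform. Since $f$ is even and the blocks are hidden,
\begin{equation}
\label{fold}
{\bf f}({\bf u})={\bf f}({\bf v}),\qquad z({\bf u})=z({\bf v}).
\end{equation}
Define the $N\times k$ matrices of effective couplings
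\begin{equation}
J_r^{il}=\sum_{j\in\,{\rm block}\ l\ {\rm of}\ H_r}\epsilon_{ij}v^j,\qquad
A_r^{il}=\lfloor qJ_r^{il}\rfloor\bmod q .
\end{equation}
The exact images of ${\bf u}$ before truncation, for $a=0,1$, are
\begin{equation}
\label{linear}
{\bf x}^{(a)}={\bf g}_a+{\bf J}_1{\bf s}_1+(-1)^a{\bf J}_2{\bf s}_2 ,
\end{equation}
where ${\bf g}_a$ collects the local term and the contributions of the elements
outside the blocks. By Eq.~(\ref{fold}), ${\bf g}_a$ depends on ${\bf E}$ and
${\bf v}$, but not on ${\bf s}_1$ or ${\bf s}_2$. We now make five changes.

a) Put ${\bf y}_r={\bf A}_r{\bf s}_r+\boldsymbol\xi_r\bmod q$, with independent
$\boldsymbol\xi_r$ as above, and replace $F_a({\bf u})$ by
\begin{equation}
\label{sim}
T\bigl({\bf g}_a+[{\bf y}_1+(-1)^a{\bf y}_2]/q\bigr).
\end{equation}
As in learning with rounding \cite{bpr,akpw}, the truncation hides the added noise.
Modulo one, each component of the argument in Eq.~(\ref{sim}) is within $2(k+h)/q$
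of the corresponding component of ${\bf x}^{(a)}$. Thus nothing changes unless one
of the $2N$ components of ${\bf x}^{(0)}$ and ${\bf x}^{(1)}$ lies within
$\zeta=\eta+2(k+h)/q$ of one of the $D$ cell boundaries. By Eq.~(\ref{mix}), each
component is within distance $3/q$ of uniform modulo one. The cost is at most
$2N(2D\zeta+3/q)$.

b) Reverse the order in which ${\bf E}$ and the ${\bf A}_r$ are generated, in the
spirit of the preimage sampling of Refs.~\cite{blmr,gvv}. Draw ${\bf v}$ and
uniform matrices ${\bf A}_r$ first. For each triple $(r,i,l)$, draw the $L$
corresponding couplings repeatedly until they give the prescribed $A_r^{il}$,
keeping the last draw if $q^2$ attempts fail. Draw the other couplings as usual.
For fixed ${\bf v}$, let $\pi_c$ be the probability that one draw gives the value
$c\in\mathbb{Z}_q$. The old procedure produces $c$ with probability $\pi_c$. The
new one produces $c$ and succeeds with probability $[1-(1-\pi_c)^{q^2}]/q$. In
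these two events the couplings have the same conditional distribution. Hence the
distance between the procedures is at most
\begin{equation}
1-\sum_c\min(\pi_c,1/q)\bigl(1-e^{-q^2\pi_c}\bigr)
\leq\Delta(J_r^{il})+\sum_c\pi_ce^{-q^2\pi_c}\leq\Delta(J_r^{il})+\frac1q .
\end{equation}
Its average over ${\bf v}$ is at most $4/q$. The $2kN$ triples involve disjoint
sets of couplings, so the cost is at most $8kN/q\leq2N^2/q$.

c) The whole quadruple is now computed from the two independent pairs
$({\bf A}_r,{\bf y}_r)$, with no other use of ${\bf s}_r$ or $\boldsymbol\xi_r$.
Replace both pairs by uniform pairs. The cost is at most twice Eq.~(\ref{signs}).

d) Since $q$ is odd, ${\bf y}_1+{\bf y}_2$ and ${\bf y}_1-{\bf y}_2$ are now uniform
in $\mathbb{Z}_q^N$, and independent of each other and of $({\bf E},{\bf v})$. Of
any $q$ equally spaced points on the circle, each cell contains between $q/D-1$ and
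$q/D+1$. The two states in Eq.~(\ref{sim}) can therefore be replaced by independent
uniform states, at a cost of at most $DN/q$.

e) Undo change (b), at a cost of at most $2N^2/q$. Then ${\bf E}$ has its original
distribution and is independent of ${\bf v}$, and we have reached the right side of
Eq.~(\ref{step}).

The five costs add up to at most
\begin{equation}
(4k+2)\delta_{\rm LWE}+4DN\eta+\frac{2N^{5/2}}{\sqrt q}
+\frac{8DN(k+h)+6N+4N^2+DN}{q}.
\end{equation}
Using $k\leq N/4$, $h\leq2\sqrt q$ and $N>6000$, we find that $4k+2\leq2N$ and that
the last two terms together are less than $DN^3/\sqrt q$. This is the required
bound.

The fourth step extends Eq.~(\ref{step}) to all histories, by the tree argument of
Goldreich, Goldwasser and Micali \cite{ggm}. Number the words in the order in which
they first occur as prefixes of requests, taking shorter prefixes first. For
$0\leq j\leq Q$, experiment $j$ starts with a uniform state at the empty word. When
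one of the first $j$ words $w$ occurs, $z_w$ and the states at $w\cdot0$ and
$w\cdot1$ are drawn uniformly and independently. For later words they are computed
from the state at $w$, by means of $z$, $F_0$ and $F_1$. Experiment $0$ is the
network and experiment $Q$ is the table. In experiment $j-1$, the $j$-th word is
either empty or an extension by one bit of an earlier word. Its state is thus
uniform, and independent of ${\bf E}$, of the other states drawn so far, and of all
previous answers. Given a quadruple, we can hand its matrix ${\bf E}$ to the
observer, insert its other three entries at the $j$-th word, and use ${\bf E}$ to
process all later words. The left side of Eq.~(\ref{step}) then produces experiment
$j-1$, and the right side produces experiment $j$. For some $j$ the cost of this
change is at least $\delta/Q$. This completes the proof of Eq.~(\ref{main}).

The security of the two ciphers follows, in the standard sense of authenticated
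encryption \cite{rs}. Let an opponent obtain encryptions of plaintexts of its
choice, under distinct labels of its choice. Let it also submit for decryption up
to $V$ ciphertexts that it has not received. We compare the cipher with an ideal
device that uses only the length of the plaintext and rejects every submission.
This device returns a uniform tag and independent numbers $c_l$, which are fair
bits for Eq.~(\ref{fast}) and have the distribution
\begin{equation}
\label{geom}
{\rm Prob}(c_l=c)=2^{-7}(1-2^{-7})^{c-1}
\end{equation}
for Eq.~(\ref{wait}). Both experiments are stopped as soon as the histories
defined by all the ciphertexts have more than $Q$ prefixes. Then \emph{the
advantage of the opponent in telling the cipher from the ideal device is at most}
\begin{equation}
\label{ae}
\delta+V\,2^{-\lambda},
\end{equation}
\emph{where $\delta$ obeys Eq.~(\ref{main}).}

To see this, note that an observer can run the entire experiment, so the network
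can be replaced by the table at cost $\delta$. Suppose next that all submissions
are rejected without being examined. Each encryption starts from a new label and
therefore reads only unused bits of the table. Its numbers $c_l$ and its tag are
exactly those of the ideal device, whatever the plaintext. The forced rejection
makes no difference until a submitted tag is right. In both methods the pair
$(\nu,{\bf c})$ can be recovered from $w_m$. A submission thus either repeats a
received pair with a different tag, which is wrong, or ends at a word whose tag has
not been read. In the second case it is right with probability $2^{-\lambda}$. This
proves Eq.~(\ref{ae}).

The stopping rule is harmless. By the Chernoff bound, $m$ waiting times distributed
as in Eq.~(\ref{geom}) add up to more than $Q'\geq2^8m$ with probability at most
$\exp(-Q'/2^{10})$. An observer can test this event. Hence, under the LWE
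assumption, the network produces every symbol of a message in polynomial time,
except with negligible probability. This is the recurrence that had to be assumed
in Ref.~\cite{garcia}. Moreover, the waiting times can be sent as they are. The
masking introduced to protect them in other ciphers of this type \cite{li04} is not
needed.

On the other hand, the couplings cannot be made much weaker. \emph{There is an
absolute constant $C>0$ such that, for all large $N$, any $f$ and $D$, any
$0<\epsilon\leq0.1$, and $\eta=0$, an observer making two requests attains}
\begin{equation}
\label{lower}
\delta\geq C\,e^{-0.6\,\epsilon^2N}.
\end{equation}
This observer asks for the words $0$ and $1$, and checks whether the first element
has the same sign in both answers. Let $S(x)={\rm sign}\,T(x)$, a square wave of
period one. The advantage is $|R|/2$, where
\begin{equation}
R=\langle S(W+Y)S(W-Y)\rangle,\qquad
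W=f(u_0^1)+\sum_{j\notin H_2}\epsilon_{1j}u_0^j,\qquad
Y=\sum_{j\in H_2}\epsilon_{1j}u_0^j .
\end{equation}
The variables $W$ and $Y$ are independent.

Suppose first that $\epsilon^2N\geq6$. The function
$\Gamma(x)=\langle S(x+Y)S(x-Y)\rangle$ has period $1/2$ and satisfies
$|\Gamma|\leq1$. From the Fourier series of $S$, its mean over a period is
\begin{equation}
\bar\Gamma=\frac8{\pi^2}\sum_{m=1,3,\ldots}\frac{\varphi_m^{N/4}}{m^2},\qquad
\varphi_m=\left\langle\frac{\sin4\pi m\epsilon u}{4\pi m\epsilon u}\right\rangle .
\end{equation}
No term is negative, because $N/4$ is even. Also,
$\varphi_1\geq1-2\mu\geq e^{-2.05\mu}$. Applying Eq.~(\ref{mix}) to the $3N/4$
coupling terms in $2W$ gives $|R-\bar\Gamma|\leq6e^{-1.35\mu N}$. Since
$\mu N\geq4.9$,
\begin{equation}
R\geq\frac8{\pi^2}\,e^{-0.52\mu N}-6\,e^{-1.35\mu N}
\geq\frac12\,e^{-0.6\,\epsilon^2N}.
\end{equation}

Suppose now that $\epsilon^2N<6$, so that $\tau^2\equiv2\langle Y^2\rangle<1/12$.
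Fix $x=f(u_0^1)+\epsilon_{11}u_0^1$. Both $W-x$ and $Y$ are sums of independent,
identically distributed terms, each bounded by $\sqrt{12}$ times its standard
deviation. The jumps of $S$ are more than $\tau$ apart, so only a bounded number of
them fall within any fixed number of standard deviations. By the Berry--Esseen
theorem, we may replace $W-x$ and $Y$ by Gaussians of variances $3\tau^2/2$ and
$\tau^2/2$. The error in $R$ tends to zero as $N$ grows, uniformly in $x$,
$\epsilon$ and $D$. The pair $W\pm Y$ is then distributed as
$(x+G_0+G_1,\,x+G_0+G_2)$, with independent centered Gaussians $G_i$ of variance
$\tau^2$. The correlation becomes
\begin{equation}
\label{square}
\langle\tilde S(x+G_0)^2\rangle,\qquad\tilde S(y)=\langle S(y+G_1)\rangle .
\end{equation}
The function $S$ is odd about each of its jumps. By the reflection principle,
$|\tilde S(y)|$ is the probability that a standard Brownian motion started at $y$
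meets no jump up to time $\tau^2$. It exceeds a positive absolute constant whenever
$y$ is at least $\tau/2$ away from the jumps. Such points form intervals of length
$1/2-\tau>0.7\tau$, separated by gaps of length $\tau$. They therefore cover at
least a length $0.7\tau$ of $[x-\tau,x+\tau]$, where the density of $x+G_0$ exceeds
$0.24/\tau$. Thus Eq.~(\ref{square}) is bounded below by a positive absolute
constant, and Eq.~(\ref{lower}) holds in this case too.

Equation (\ref{lower}) requires no computational assumption. It shows that the
strings can be efficiently distinguished from random ones whenever
$\epsilon^2N=O(\ln N)$. By Eq.~(\ref{main}) and the LWE assumption, they cannot be
when $\epsilon^2N$ grows as any positive power of $N$. The transition is thus
located at $\epsilon=N^{-1/2+o(1)}$.

The same test explains why only part of the network is perturbed. If all the signs
are reversed, as in Ref.~\cite{garcia}, then $W=f(u_0^1)$ and $Y$ is the entire
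coupling term. For $Y$ uniform modulo one, the average of $S(x+Y)S(x-Y)$ is
$4\|2x\|-1$, where $\|\cdot\|$ is the distance to the nearest integer. By
Eq.~(\ref{mix}), $R$ is within $6e^{-\epsilon^2N/3}$ of
$4\langle\|2f(u)\|\rangle-1$. Unless this average happens to vanish, the
correlation survives however large the network is.

In conclusion, a CMN with weak random couplings gives a text dependent cipher whose
resistance to all polynomial time attacks follows from a standard lattice
assumption. One public coupling matrix and one secret initial state serve for any
polynomial number of messages, at finite precision. The only property of the local
map that enters the proof is that it identifies $u$ with $-u$. The mixing is
supplied by the couplings and by the reduction modulo one, and its strength is
measured by $\epsilon^2N$. The security result is conditional, as it must be unless
${\rm P}\neq{\rm NP}$ is proved. It is also asymptotic: the bounds are useful only
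for very large $N$, each iteration takes of the order of $N^2$ operations, and
nothing is claimed for seven maps or for the original truncation. It remains open
whether a similar reduction exists for lattices with only local couplings.

\end{document}
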